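\documentclass[letterpaper]{amsart}

\usepackage[letterpaper]{geometry}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\title[Observables of the Dynamical $q$-Hahn Boson Model]{Observables of the Dynamical $q$-Hahn Boson Model Through a Local Relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Aggarwal's contour integral identity for the multi-point observables of the inhomogeneous dynamical $q$-Hahn boson model. It rests on one polynomial identity at a single site, whose coefficients do not involve the dynamical parameter. At an arbitrary site this identity gives a recursion for the observables, and at an empty site it gives the same recursion for the integrals. No quantum groups, symmetric functions, or hypergeometric summations are used.
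\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{Introduction}

A stochastic vertex model is called \emph{dynamical} if its transition probabilities depend on the local value of its height function. Integrable models of this type were found by Borodin \cite{SEF}. Aggarwal \cite{DSHSVM} then constructed their fused versions, among them a deformation of Povolotsky's $q$-Hahn boson model \cite{IZRCM}. His central result, Theorem 1.5 of \cite{DSHSVM}, evaluates a family of multi-point observables of this \emph{dynamical $q$-Hahn boson model} as contour integrals. It is the input for his asymptotic analysis of a dynamical partial exclusion process, whose current has scaling exponent $1/4$.

The proof in \cite{DSHSVM} is long and indirect. It applies fusion in the elliptic quantum group $E_{\tau, \eta} (\mathfrak{sl}_2)$ to a family of elliptic symmetric functions, computes the fused weights, and corrects them to be stochastic. It then analytically continues Theorem 10.1 of \cite{SEF}, which itself depends on Cauchy identities and orthogonality relations for those symmetric functions. Yet the final integral does not depend on the dynamical parameter, and Borodin \cite{SEF} took this feature of his own formula as a hint that a better derivation might exist.

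In this paper we derive Aggarwal's identity directly from the transition probabilities, using only identities between rational functions and the residue theorem. We recall the model in Section \ref{Model} and state the identity in Section \ref{Observables}. Section \ref{Outline} describes the argument and its relation to earlier work.

\subsection{The Dynamical \texorpdfstring{$q$}{q}-Hahn Boson Model}
\label{Model}

Throughout, we fix $q \in (0, 1)$, a complex number $\delta$, nonzero complex numbers $b_1, b_2, \ldots$, and positive integers $\mathcal{J} = (J_1, J_2, \ldots)$. We write
\begin{equation*}
c_y = q^{J_y}; \qquad B_x = \prod_{i = 1}^{x - 1} b_i; \qquad C_y = \prod_{i = 1}^y c_i; \qquad (a; q)_n = \prod_{l = 0}^{n - 1} (1 - q^l a).
\end{equation*}
For integers $0 \le j \le i$, the jump weights of the model (Definition 1.2 of \cite{DSHSVM}) are
\begin{equation}
\label{phi}
\varphi_{q, a, b, \kappa} (j \,|\, i) = a^j \frac{(q; q)_i}{(q; q)_j (q; q)_{i - j}} \frac{(b / a; q)_j (a; q)_{i - j}}{(b; q)_i} \frac{(q^i b \kappa; q)_{i - j} (q^{i - j + 1} \kappa; q)_j}{(q^{i - j} a \kappa; q)_{i - j} (q^{2i - 2j + 1} a \kappa; q)_j}.
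\end{equation}

We describe the model as a particle system on $\mathbb{Z}_{> 0}$; the paths of \cite{DSHSVM} are the space-time trajectories of the particles. The \emph{current} $\mathfrak{h}_y (x)$ counts the particles occupying sites $x, x + 1, \ldots$ at time $y$.

\begin{definition}
\label{modeldefinition}
The \emph{dynamical $q$-Hahn boson model with $\mathcal{J}$-step initial data} is empty at time $0$. Its state at time $y \ge 1$ is obtained from that at time $y - 1$ as follows. In parallel and independently for all $x \ge 1$, a site $x$ holding $i$ particles sends $j$ of them to site $x + 1$ with probability $\varphi_{q, b_x c_y, b_x, \kappa} (j \,|\, i)$, where the \emph{dynamical parameter} is
\begin{equation}
\label{kappa}
\kappa = \kappa_{x, y - 1} = \delta B_x C_{y - 1} q^{-2 \mathfrak{h}_{y - 1} (x)}.
\end{equation}
Thus $\mathfrak{h}_y (x + 1) = \mathfrak{h}_{y - 1} (x + 1) + j$. In addition, $J_y$ new particles arrive at site $1$, so that $q^{\mathfrak{h}_y (1)} = C_y$.
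\end{definition}

Positivity will play no role. There are finitely many trajectories up to any given time, and $\mathbb{E}$ may be read as the sum over them against their (possibly complex) weights. We only need the model to be defined, meaning that the weights $\varphi_{q, b c_y, b, \kappa} (j \,|\, i)$, as rational functions of $(b, \kappa)$, are regular at each state reached with nonzero weight. That they sum to one over $j$ will be part of Proposition \ref{local}.

\subsection{Observables}
\label{Observables}

For integers $x \ge 1$ and $y \ge 0$, define the random quadratic polynomial $Q_{x, y}$ and the rational function $f_{x, y}$ by
\begin{equation}
\label{qf}
Q_{x, y} (t) = \big( t - q^{\mathfrak{h}_y (x)} \big) \big( t - \delta B_x C_y q^{-\mathfrak{h}_y (x)} \big); \qquad f_{x, y} (z) = \prod_{i = 1}^{x - 1} \frac{1 - z}{1 - b_i^{-1} z} \prod_{i = 1}^y \frac{1 - c_i z}{1 - z}.
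\end{equation}

\begin{thm}[{\cite[Theorem 1.5]{DSHSVM}}]
\label{main}
Let $N, k \ge 1$ and $x_1 \ge x_2 \ge \cdots \ge x_k \ge 1$ be integers. Set $M = \max \{ J_1, \ldots , J_N \}$, and suppose that no $b_x$ belongs to $\{ 1, q^{-1}, \ldots , q^{1 - M} \}$. Then
\begin{equation}
\label{mainidentity}
\mathbb{E} \Bigg[ \prod_{j = 1}^k Q_{x_j, N} (q^{j - 1}) \Bigg] = \prod_{j = 1}^k (\delta - q^{j - 1}) \cdot \frac{q^{\binom{k}{2}}}{(2 \pi \mathbf{i})^k} \oint \cdots \oint \prod_{1 \le i < j \le k} \frac{z_i - z_j}{z_i - q z_j} \prod_{j = 1}^k f_{x_j, N} (z_j) \frac{d z_j}{z_j}.
\end{equation}
Here $z_j$ runs over the union $\Gamma_j$ of the positively oriented circles $|q^s z - 1| = j \varepsilon$ with $0 \le s < M$, for any sufficiently small $\varepsilon > 0$.
\end{thm}

Dividing \eqref{mainidentity} by $\prod_{j = 1}^k (\delta - q^{j - 1}) = \delta^k (\delta^{-1}; q)_k$ turns its left side into
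\begin{equation}
\label{originalform}
\frac{1}{(\delta^{-1}; q)_k} \mathbb{E} \Bigg[ \prod_{j = 0}^{k - 1} \big( \delta^{-1} q^j - q^{-\mathfrak{h}_N (x_{j + 1})} C_N B_{x_{j + 1}} \big) \big( q^j - q^{\mathfrak{h}_N (x_{j + 1})} \big) \Bigg],
\end{equation}
which is the normalization of \cite{DSHSVM}. The hypotheses there (nonnegative weights, and no $b_x$ in the interval $[1, \max_i q^{1 - J_i}]$) imply ours.

\begin{rem}
\label{statement}
We have made the printed statement in \cite{DSHSVM} precise in three places. First, the index of $B_{x_{j + 1}}$ in \eqref{originalform} is misprinted there as $x_j$, which is undefined for $j = 0$.

Second, the ordering of the $x_j$, which appears in Theorem 1.1 of \cite{SEF}, is omitted there. It cannot be dropped. If $N = J_1 = 1$ and $(x_1, x_2) = (1, 2)$, then the left side of \eqref{mainidentity} is $-q (1 - q)^2 (1 - \delta) (1 - \delta b_1)$, while the right side is zero since $\Gamma_2$ encloses no pole.

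Third, the contours there are required to enclose $1, q^{-1}, \ldots , q^{1 - M}$ and no other poles, with no convention given for the moving poles $z_i = q z_j$. The $\Gamma_j$ meet this requirement when one integrates in the order $z_1, z_2, \ldots , z_k$.
\end{rem}

Remark 7.3 of \cite{DSHSVM} states, with the proof omitted, a variant of this theorem for more general vertex weights. We do not address that variant here.

\subsection{Outline}
\label{Outline}

The basic observation concerns a time step with $J_y = 1$. In that step at most one particle leaves each site. Whether or not one leaves site $x$, the polynomial $Q_{x + 1, y}$ is obtained from $Q_{x + 1, y - 1}$ by multiplying one of its two roots by $q$. A product of values of $Q_{x + 1, y}$ along a geometric progression therefore telescopes to an expression that is \emph{affine} in $Q_{x + 1, y}$ (Lemma \ref{telescope}). Its conditional expectation is then determined by a first moment (Lemma \ref{mean}), and the formula for that moment has coefficients free of $\kappa$. A Pascal rule for the weights (Lemma \ref{pascal}) extends this to all $J_y$. The outcome is the local relation of Section \ref{LocalRelation}.

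That relation gives a recursion in time for the left side of \eqref{mainidentity}. Applied to an empty site, it is also the algebraic identity needed for the integral to obey the same recursion, so its coefficients never have to be computed in closed form. Section \ref{Integrals} contains two lemmas on the integrals and the induction that proves Theorem \ref{main}.

The general plan, of finding closed equations for observables and checking by antisymmetry that an integral solves them, is taken from Borodin-Corwin-Sasamoto \cite{DDQA}. Corwin \cite{QHBP} carried it out for the non-dynamical $q$-Hahn model. There the two sides are handled by separate identities, namely a symmetry of the $q$-Hahn distribution and a noncommutative binomial formula of Povolotsky \cite{IZRCM}. Inductive proofs through local relations were developed for non-dynamical colored models by Bufetov-Korotkikh \cite{OSCVM} and Korotkikh \cite{HDI}. The non-dynamical version of the integral formula, for the higher spin six vertex model, is Lemma 9.11 of Borodin-Petrov \cite{HSSVM}.

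In the dynamical setting, the observables are due to Borodin \cite{SEF}. The work closest to ours is that of Borodin-Corwin \cite{DADH}. They showed that these observables, at distinct points, are duality functions between the dynamical and the usual asymmetric simple exclusion processes. From this they rederived the integral formula in that case, and they expected the duality to extend to higher spin. Other dualities for dynamical models were found by Groenevelt-Wagenaar \cite{GDAEP} and, using the Drinfeld twister, by Kuan-Zhou \cite{ODDS}. We know of no earlier proof of Theorem \ref{main} besides the one in \cite{DSHSVM}. The proof below uses no result from any of these papers.

\section{The Local Relation}
\label{LocalRelation}

This section concerns a single site. We split its jump distribution into two-valued steps in Section \ref{WeightRecursion}, and we use those steps to prove the local relation in Section \ref{Products}. Until Corollary \ref{twocases}, we fix an integer $i \ge 0$ and treat $a$, $b$, $\kappa$, and $t$ as indeterminates.

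\subsection{A Pascal Rule for the Weights}
\label{WeightRecursion}

It is convenient to index the weights by the number $n = i - j$ of particles that stay. For $0 \le n \le i$, let $w_a (n) = \varphi_{q, a, b, \kappa} (i - n \,|\, i)$, and let $w_a (i + 1) = 0$. Merging the last two Pochhammer symbols in the denominator of \eqref{phi} gives
\begin{equation}
\label{w}
w_a (n) = a^{i - n} \frac{(q; q)_i}{(q; q)_n (q; q)_{i - n}} \frac{(b / a; q)_{i - n} (a; q)_n}{(b; q)_i} \frac{(q^i b \kappa; q)_n (q^{n + 1} \kappa; q)_{i - n} (1 - q^{2n} a \kappa)}{(q^n a \kappa; q)_{i + 1}}.
\end{equation}
In particular, $w_b (n) = \mathbf{1}_{n = i}$. Also define
\begin{equation}
\label{pi}
\pi_a (n) = \frac{a (q^n - 1) (1 - q^n \kappa)}{(1 - a) (1 - q^{2n} a \kappa)}, \quad \text{so that} \quad 1 - \pi_a (n) = \frac{(1 - q^n a) (1 - q^n a \kappa)}{(1 - a) (1 - q^{2n} a \kappa)}.
\end{equation}
The next lemma says that replacing $a$ by $qa$ lets one more particle leave, with probability $\pi_a (n)$.

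\begin{lem}
\label{pascal}
For $0 \le n \le i$, we have $w_{qa} (n) = \big( 1 - \pi_a (n) \big) w_a (n) + \pi_a (n + 1) w_a (n + 1)$.
\end{lem}

\begin{proof}
Abbreviate $A = qa$, $\theta = q^{n - i}$, and $K = q^{n + i} \kappa$. From \eqref{w},
\begin{align*}
\frac{w_a (n)}{w_{qa} (n)} & = \frac{\theta A - b}{A - b} \cdot \frac{1 - a}{1 - q^n a} \cdot \frac{1 - AK}{1 - q^n a \kappa} \cdot \frac{1 - q^{2n} a \kappa}{1 - \theta A K}; \\
\frac{w_a (n + 1)}{w_{qa} (n)} & = \frac{q (\theta - 1)}{A - b} \cdot \frac{1 - a}{1 - q^{n + 1}} \cdot \frac{1 - bK}{1 - q^{n + 1} \kappa} \cdot \frac{1 - q^{2n + 2} a \kappa}{1 - \theta A K}.
\end{align*}
After inserting \eqref{pi}, the lemma becomes
\begin{equation*}
(\theta A - b) (1 - AK) + A (1 - \theta) (1 - bK) = (A - b) (1 - \theta A K),
\end{equation*}
which is verified by expanding both sides.
\end{proof}

\subsection{Products Along Geometric Progressions}
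\label{Products}

For a polynomial $R$ and integers $m \ge 0$ and $n$, set
\begin{equation*}
R^{[m]} (t) = R (t) R (qt) \cdots R (q^{m - 1} t); \qquad P_{a, n} (t) = (t - q^{-n}) (t - q^n a \kappa),
\end{equation*}
where $R^{[0]} = 1$. The $P_{a, n}$ will be rescalings of the polynomials $Q_{x, y}$ from \eqref{qf}.

\begin{lem}
\label{telescope}
Suppose that $R(t) = (t - \sigma) G(t)$ and $S(t) = (t - q \sigma) G(t)$. Then, for $m \ge 1$,
\begin{equation*}
S^{[m]} (t) - R^{[m]} (t) = \frac{1 - q^m}{1 - q} R^{[m - 1]} (t) \big( S (q^{m - 1} t) - R (q^{m - 1} t) \big).
\end{equation*}
\end{lem}

\begin{proof}
Since $\prod_{l = 0}^{m - 1} (q^l t - q \sigma) = (q^{m - 1} t - q^m \sigma) \prod_{l = 0}^{m - 2} (q^l t - \sigma)$, both sides are equal to $(1 - q^m) \sigma R^{[m - 1]} (t) G (q^{m - 1} t)$.
\end{proof}

\begin{lem}
\label{mean}
For $n \ge 0$, we have
\begin{equation*}
\big( 1 - \pi_a (n) \big) P_{qa, n} + \pi_a (n) P_{qa, n - 1} - P_{a, n} = \frac{a (q - 1)}{1 - a} \big( P_{1, 0} - P_{a, n} \big).
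\end{equation*}
\end{lem}

\begin{proof}
Both sides have degree at most one in $t$. At $t = 0$ both are $(q - 1) a \kappa$. At $t = q^{-n}$ the left side is $\pi_a (n) q^{-2n} (1 - q) (1 - q^{2n} a \kappa)$ and the right side is $\frac{a (q - 1)}{1 - a} q^{-2n} (1 - q^n) (1 - q^n \kappa)$, and these agree by \eqref{pi}.
\end{proof}

For integers $J \ge 0$ and $0 \le r \le m$, define coefficients $\omega_J (r \,|\, m)$ by $\omega_0 (r \,|\, m) = \mathbf{1}_{r = 0}$ and
\begin{equation}
\label{omega}
\omega_{J + 1} (r \,|\, m) = (1 - p) \, \omega_J (r \,|\, m) + p \, \omega_J (r - 1 \,|\, m - 1), \qquad p = \frac{q^J b (q^m - 1)}{1 - q^J b},
\end{equation}
where the last term is absent if $r = 0$. These coefficients do not depend on $i$, $\kappa$, or $t$. They are rational in $b$ and regular wherever $(b; q)_J \ne 0$, and $\omega_J (0 \,|\, 0) = 1$. We can now state the local relation.

\begin{prop}
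\label{local}
Let $J, m \ge 0$ be integers, and set $a = q^J b$. Then
\begin{equation}
\label{localidentity}
\sum_{n = 0}^i w_a (n) P_{a, n}^{[m]} (t) = \sum_{r = 0}^m \omega_J (r \,|\, m) P_{b, i}^{[m - r]} (t) P_{1, 0}^{[r]} (q^{m - r} t).
\end{equation}
In particular, taking $m = 0$, the weights $w_a (n)$ sum to one.
\end{prop}

\begin{proof}
Let $L_a (m)$ be the left side of \eqref{localidentity}. We use induction on $J$. The case $J = 0$ holds because $w_b (n) = \mathbf{1}_{n = i}$. By Lemma \ref{pascal} and the equality $\pi_a (0) = 0$,
\begin{equation*}
L_{qa} (m) = \sum_{n = 0}^i w_a (n) \Big( \big( 1 - \pi_a (n) \big) P_{qa, n}^{[m]} (t) + \pi_a (n) P_{qa, n - 1}^{[m]} (t) \Big).
\end{equation*}
Hence $L_{qa} (0) = L_a (0)$, and we may assume $m \ge 1$. Each of $P_{qa, n}$ and $P_{qa, n - 1}$ is obtained from $P_{a, n}$ by multiplying one root by $q$. Lemma \ref{telescope} and then Lemma \ref{mean} show that the expression in large parentheses equals
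\begin{equation*}
P_{a, n}^{[m]} (t) + p P_{a, n}^{[m - 1]} (t) \big( P_{1, 0} (q^{m - 1} t) - P_{a, n} (q^{m - 1} t) \big),
\end{equation*}
with $p$ as in \eqref{omega}. Therefore
\begin{equation*}
L_{qa} (m) = (1 - p) L_a (m) + p L_a (m - 1) P_{1, 0} (q^{m - 1} t).
\end{equation*}
Inserting \eqref{localidentity} for $L_a (m)$ and $L_a (m - 1)$, and using \eqref{omega}, gives \eqref{localidentity} for $J + 1$.
\end{proof}

We now return to the parameters of Theorem \ref{main}. For $x \ge 1$ and $1 \le y \le N$, let $\omega_{x, y} (r \,|\, m)$ be the value of $\omega_{J_y} (r \,|\, m)$ at $b = b_x$, which is finite by the hypothesis on $b_x$. The two parts of the following corollary will serve the two sides of \eqref{mainidentity}.

\begin{cor}
\label{twocases}
Let $x \ge 1$, $1 \le y \le N$, and $m \ge 0$ be integers. Then
\begin{equation}
\label{localq}
\mathbb{E} \Big[ Q_{x + 1, y}^{[m]} (t) \,\Big|\, \mathfrak{h}_{y - 1} \Big] = \sum_{r = 0}^m \omega_{x, y} (r \,|\, m) Q_{x + 1, y - 1}^{[m - r]} (t) Q_{x, y - 1}^{[r]} (q^{m - r} t).
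\end{equation}
Moreover, the polynomial
\begin{equation}
\label{localh}
H_{x, y} (z_1, \ldots , z_m) = \prod_{l = 1}^m (1 - c_y z_l) - \sum_{r = 0}^m \omega_{x, y} (r \,|\, m) \prod_{l = 1}^{m - r} (1 - z_l) \prod_{l = m - r + 1}^m (1 - b_x^{-1} z_l)
\end{equation}
satisfies $H_{x, y} (z, q^{-1} z, \ldots , q^{1 - m} z) = 0$ for all $z$.
\end{cor}

\begin{proof}
Set $b = b_x$ and $a = b_x c_y$. Suppose that site $x$ holds $i$ particles at time $y - 1$ and that $n$ of them stay. Then $\mathfrak{h}_{y - 1} (x + 1) = \mathfrak{h}_{y - 1} (x) - i$ and $\mathfrak{h}_y (x + 1) = \mathfrak{h}_{y - 1} (x) - n$. With $v = q^{\mathfrak{h}_{y - 1} (x)}$ and $\kappa$ as in \eqref{kappa}, it follows that
\begin{equation*}
Q_{x, y - 1} (t) = v^2 P_{1, 0} (t / v); \qquad Q_{x + 1, y - 1} (t) = v^2 P_{b, i} (t / v); \qquad Q_{x + 1, y} (t) = v^2 P_{a, n} (t / v).
\end{equation*}
So \eqref{localq} is \eqref{localidentity}, evaluated at $t / v$ and multiplied by $v^{2m}$.

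For the second statement, take $i = 0$ and $\kappa = tz / b$ in \eqref{localidentity}; here $w_a (0) = 1$. Writing $t_l = q^{l - 1} t$ and $z_l = q^{1 - l} z$, we have $P_{\alpha, 0} (t_l) = t_l (t_l - 1) (1 - \alpha b^{-1} z_l)$ for each $\alpha \in \{ a, b, 1 \}$. It remains to divide by $\prod_{l = 1}^m t_l (t_l - 1)$.
\end{proof}

\begin{rem}
The following is not needed below. At $\kappa = 0$, the coefficient of $t^m$ in \eqref{localidentity} gives $\sum_j \varphi_{q, a, b, 0} (j \,|\, i) q^{jm} = \sum_r \omega_J (r \,|\, m) q^{ri}$ for every $i$. Comparing with the symmetry in Proposition 1.2 of \cite{QHBP} shows that $\omega_J (r \,|\, m) = \varphi_{q, a, b, 0} (r \,|\, m)$. Thus \eqref{localq} expresses a duality between the dynamical and non-dynamical models. As a $q$-series identity, \eqref{localidentity} converts a terminating very-well-poised ${}_8 \varphi_7$ series into a ${}_4 \varphi_3$ series, as does Watson's classical transformation (Section 2.5 of \cite{BHS}), and we claim no novelty for it in that form.
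\end{rem}

\section{Contour Integrals}
\label{Integrals}

Here we treat the right side of \eqref{mainidentity}. Section \ref{IntegralProperties} gives two properties of the integrals, and Section \ref{ProofMain} combines them with Corollary \ref{twocases} to prove Theorem \ref{main}.

\subsection{Two Properties of the Integrals}
\label{IntegralProperties}

Take $\varepsilon$ small enough that the disks $D_s = \{ z : |q^s z - 1| \le k \varepsilon \}$, $s \in \mathbb{Z}$, are pairwise disjoint and that $D = D_0 \cup \cdots \cup D_{M - 1}$ contains none of $0, b_1, \ldots , b_{x_1 - 1}$. These conditions persist if $k$ or the $x_j$ are decreased, so the contours will stay fixed in what follows.

For $z \in D_s$, we call $|q^s z - 1|$ the \emph{level} of $z$. Then $\Gamma_j$ consists of the points of $D$ of level $j \varepsilon$, and it encloses those of smaller level. Multiplication by $q$ preserves levels, so $z_i - q z_j$ can vanish only if $z_i$ and $z_j$ have the same level. We abbreviate
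\begin{equation*}
\langle F \rangle = \frac{q^{\binom{k}{2}}}{(2 \pi \mathbf{i})^k} \oint \cdots \oint F (z_1, \ldots , z_k) \prod_{1 \le i < j \le k} \frac{z_i - z_j}{z_i - q z_j} \prod_{j = 1}^k \frac{d z_j}{z_j}; \qquad I_y (x_1, \ldots , x_k) = \Bigg\langle \prod_{j = 1}^k f_{x_j, y} (z_j) \Bigg\rangle,
\end{equation*}
where $z_j \in \Gamma_j$ and $0 \le y \le N$. For $k = 0$ we set $I_y = 1$.

\begin{lem}
\label{exchange}
Consider a block of consecutive variables $z_{e + 1}, \ldots , z_{e + m}$. Let $G (z_1, \ldots , z_k)$ be symmetric in these variables, and holomorphic whenever all $z_j$ lie in $D$ and have positive level. Let $H (z_{e + 1}, \ldots , z_{e + m})$ be a polynomial of degree at most one in each variable, such that $H (z, q^{-1} z, \ldots , q^{1 - m} z) = 0$ for all $z$. Then $\langle H G \rangle = 0$.
\end{lem}

\begin{proof}
Let $z_l$ and $z_{l + 1}$ belong to the block, and let $\mu$ be a monomial containing neither of them. We first claim that $\langle (z_l - q z_{l + 1}) \mu G \rangle = 0$. In this integral the denominator $z_l - q z_{l + 1}$ is canceled. No variable other than $z_l$ and $z_{l + 1}$ has level in $[l \varepsilon, (l + 1) \varepsilon]$, so we can shrink the contour for $z_{l + 1}$ to $\Gamma_l$ without meeting a pole. The two variables then share a contour and the integrand is antisymmetric in them, which proves the claim.

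Consequently, in a monomial of $H$ containing $z_l$ but not $z_{l + 1}$, we may replace $z_l$ by $q z_{l + 1}$ without changing $\langle H G \rangle$. This does not change $H (z, q^{-1} z, \ldots , q^{1 - m} z)$ either. After finitely many such replacements, $H$ is a linear combination of the products of the last $d$ variables of the block, for $0 \le d \le m$. These products have distinct degrees, so the hypothesis on $H$ forces every coefficient to be zero.
\end{proof}

The second property removes a point lying on the left boundary.

\begin{lem}
\label{boundary}
For $k \ge 1$ and $1 \le y \le N$, we have $I_y (x_1, \ldots , x_{k - 1}, 1) = (C_y - q^{k - 1}) I_y (x_1, \ldots , x_{k - 1})$.
\end{lem}

\begin{proof}
We first separate the poles. On both sides replace each $f_{x, y} (z)$ by $f_{x, 0} (z) \prod_{i = 1}^y \frac{u_i - c_i z}{u_i - z}$, where $u_1, \ldots , u_y$ are distinct and $|u_i - 1| < \varepsilon$. The integrals are continuous as all $u_i$ tend to $1$, so it is enough to prove the lemma after this replacement.

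Now evaluate the integrals by residues in the order $z_1, z_2, \ldots$. We claim that after $j$ integrations we have a finite sum, in each term of which $z_1, \ldots , z_j$ have been set, in some order, to the points
\begin{equation*}
q^{-s} u_i \qquad (1 \le i \le y, \quad 0 \le s < n_i),
\end{equation*}
for some integers $0 \le n_i \le J_i$ with sum $j$. This is clear for $j = 0$. In such a term, the next variable $z = z_{j + 1}$ carries the telescoping factor
\begin{equation}
\label{strings}
\prod_{i = 1}^y \frac{u_i - c_i z}{u_i - z} \prod_{l = 1}^j \frac{z_l - z}{z_l - qz} = \prod_{i = 1}^y \Bigg( \frac{u_i - q^{J_i} z}{u_i - z} \prod_{s = 0}^{n_i - 1} \frac{u_i - q^s z}{u_i - q^{s + 1} z} \Bigg) = \prod_{i = 1}^y \frac{u_i - q^{J_i} z}{u_i - q^{n_i} z}.
\end{equation}
The poles of \eqref{strings} lie at the points $q^{-n_i} u_i$ with $n_i < J_i$. These points are distinct, so the poles are simple, and all of them are inside $\Gamma_{j + 1}$. The other factors involving $z$ are $z^{-1} f_{x_{j + 1}, 0} (z)$, which is holomorphic on $D$, and $(z - z_l) / (z - q z_l)$ for $l > j + 1$, whose pole has level $l \varepsilon$ and so is outside $\Gamma_{j + 1}$. This proves the claim for $j + 1$.

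Take $j = k - 1$. Since $f_{1, 0} = 1$, each term is the corresponding term in the expansion of $I_y (x_1, \ldots , x_{k - 1})$, multiplied by $q^{\binom{k}{2} - \binom{k - 1}{2}} = q^{k - 1}$ and by the integral of \eqref{strings} against $dz / (2 \pi \mathbf{i} z)$ over $\Gamma_k$. This contour encloses every pole of \eqref{strings} and does not enclose $0$. The last integral is therefore the value of \eqref{strings} at $\infty$ minus its value at $0$, which is $\prod_{i = 1}^y q^{J_i - n_i} - 1 = q^{1 - k} C_y - 1$. As this number is the same in all terms, the lemma follows.
\end{proof}

\subsection{Comparison of the Recursions}
\label{ProofMain}

We can now match the observables with the integrals.

\begin{proof}[Proof of Theorem \ref{main}]
For $\mathbf{x} = (x_1 \ge \cdots \ge x_k)$ and $0 \le y \le N$, denote
\begin{equation*}
E_y (\mathbf{x}) = \mathbb{E} \Bigg[ \prod_{j = 1}^k Q_{x_j, y} (q^{j - 1}) \Bigg]; \qquad \Delta_k = \prod_{j = 1}^k (\delta - q^{j - 1}).
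\end{equation*}
We show that $E_y (\mathbf{x}) = \Delta_k I_y (\mathbf{x})$ by induction on $k + y$. Both sides are $1$ if $k = 0$. For $k \ge 1$ there are three cases.

Suppose first that $y = 0$. Since $\mathfrak{h}_0 = 0$, we have $Q_{x_1, 0} (1) = 0$ and hence $E_0 (\mathbf{x}) = 0$. Also $I_0 (\mathbf{x}) = 0$, because the integrand has no pole in $z_1$ inside $\Gamma_1$.

Suppose next that $y \ge 1$ and $x_k = 1$. Since $q^{\mathfrak{h}_y (1)} = C_y$, the last factor of the observable is the constant $Q_{1, y} (q^{k - 1}) = (\delta - q^{k - 1}) (C_y - q^{k - 1})$. The claim then follows from Lemma \ref{boundary} and the inductive hypothesis for $(x_1, \ldots , x_{k - 1})$.

Suppose finally that $y \ge 1$ and $x_k \ge 2$. Divide $\mathbf{x}$ into maximal blocks of equal entries. For each block, say of length $m$ and with entries $x + 1$, choose an integer $r \in [0, m]$ and lower the last $r$ entries of the block to $x$. The resulting sequence $\mathbf{x}'$ is again weakly decreasing and positive. Let $\Omega (\mathbf{x}')$ be the product, over all blocks, of the coefficients $\omega_{x, y} (r \,|\, m)$. The induction will be complete once we show that
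\begin{equation}
\label{recursions}
E_y (\mathbf{x}) = \sum_{\mathbf{x}'} \Omega (\mathbf{x}') E_{y - 1} (\mathbf{x}'); \qquad I_y (\mathbf{x}) = \sum_{\mathbf{x}'} \Omega (\mathbf{x}') I_{y - 1} (\mathbf{x}').
\end{equation}

A block $x_{e + 1} = \cdots = x_{e + m} = x + 1$ contributes the factor $Q_{x + 1, y}^{[m]} (q^e)$ to the observable. Given $\mathfrak{h}_{y - 1}$, this factor depends only on the jump from site $x$, so different blocks are conditionally independent. Multiplying the identities \eqref{localq} over the blocks and taking expectations gives the first equality in \eqref{recursions}.

For the second, consider the same block and set $g(z) = f_{x, y - 1} (z) / (1 - b_x^{-1} z)$. By \eqref{qf},
\begin{equation*}
f_{x + 1, y} (z) = (1 - c_y z) g(z); \qquad f_{x + 1, y - 1} (z) = (1 - z) g(z); \qquad f_{x, y - 1} (z) = (1 - b_x^{-1} z) g(z).
\end{equation*}
Thus, by \eqref{localh}, the factor $\prod_{l = 1}^m f_{x + 1, y} (z_{e + l})$ of the integrand differs from
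\begin{equation}
\label{replacement}
\sum_{r = 0}^m \omega_{x, y} (r \,|\, m) \prod_{l = 1}^{m - r} f_{x + 1, y - 1} (z_{e + l}) \prod_{l = m - r + 1}^m f_{x, y - 1} (z_{e + l})
\end{equation}
by $H_{x, y} (z_{e + 1}, \ldots , z_{e + m}) \prod_{l = 1}^m g (z_{e + l})$. The last product is symmetric in the variables of the block, and the factors from the other blocks do not involve these variables. By Corollary \ref{twocases} and Lemma \ref{exchange}, we may therefore replace this factor by \eqref{replacement} without changing the integral. Doing so for one block after another gives the second equality in \eqref{recursions}.
\end{proof}

\end{document}
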